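\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Dimensional Brunn-Minkowski inequalities for non-convex sets]{On dimensional Brunn-Minkowski type inequalities for log-concave measures and non-convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A40; Secondary: 52A39, 60E15, 60H30}
\keywords{Gardner-Zvavitch inequality, $L_p$-Brunn-Minkowski inequality, Pr\'ekopa-Leindler inequality, stochastic localization}

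\begin{abstract}
The recent solution of the $\log$-Brunn-Minkowski conjecture shows that even log-concave measures on $\R^n$ are $\frac1n$-concave on symmetric convex sets. We prove that, at the cost of an absolute constant in the exponent, every assumption on the larger set can be removed. If $\mu$ is an even log-concave measure, $K$ is a symmetric convex body and $A$ is any Borel set with $\mu(A)\ge\mu(K)$, then for $p\ge1$ and $t\in[0,1]$,
\[
\mu((1-t)\cdot_pK+_pt\cdot_pA)^{\frac{p}{Cn}}\ge(1-t)\mu(K)^{\frac p{Cn}}+t\mu(A)^{\frac p{Cn}}.
\]
For $p=1$ this holds for every log-concave measure, provided that no translate of $K$ has larger measure than $K$. We also obtain a Pr\'ekopa-Leindler type inequality in which one function is arbitrary, and isoperimetric inequalities. When $\mu$ and $K$ are unconditional we obtain the sharp value $C=1$. The order of the exponent is optimal. If $K$ is only symmetric and star-shaped, no exponent of order larger than $n^{-2}$ is possible for $p=1$.
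\end{abstract}
\maketitle

\section{Introduction}

We work in $\R^n$ with inner product $\langle\cdot,\cdot\rangle$ and Euclidean norm $|\cdot|$. We write $|A|$ for the volume of a set and $\|M\|$ for the Hilbert-Schmidt norm of a matrix. The letters $c,C$ denote positive absolute constants, which may change from line to line. The Brunn-Minkowski inequality says that non-empty Borel sets $A,B\subset\R^n$ satisfy
\[
|(1-t)A+tB|^{1/n}\ge(1-t)|A|^{1/n}+t|B|^{1/n},\qquad t\in[0,1].
\]
No convexity is required. The same is true of Firey's $L_p$ version, $p\ge1$, in which the exponent is $p/n$, once the $L_p$-combination is defined as by Lutwak, Yang and Zhang \cite{LYZ}:
\[
(1-t)\cdot_pA+_pt\cdot_pB=\bigcup_{0\le\vartheta\le1}\Big[(1-t)^{\frac1p}(1-\vartheta)^{\frac{p-1}p}A+t^{\frac1p}\vartheta^{\frac{p-1}p}B\Big].
\]
Such combinations of Borel sets are analytic, and hence measurable.

By a log-concave measure we mean a non-zero measure $d\mu=e^{-V}dx$ with $V\colon\R^n\to\R\cup\{+\infty\}$ convex. The Pr\'ekopa-Leindler inequality gives $\mu((1-t)A+tB)\ge\mu(A)^{1-t}\mu(B)^t$ for all Borel sets, and the dimension no longer appears. The problem raised by Gardner and Zvavitch \cite{GZ} is to bring it back, that is, to decide when
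\begin{equation}\label{e:GZ}
\mu((1-t)A+tB)^{\alpha}\ge(1-t)\mu(A)^{\alpha}+t\mu(B)^{\alpha}
\end{equation}
holds with $\alpha=1/n$, or at least with $\alpha$ of this order.

For symmetric convex sets and even measures this problem is now settled. The Gaussian case is due to Eskenazis and Moschidis \cite{EM}, following Kolesnikov and Livshyts \cite{KL}, and the rotationally invariant case to Cordero-Erausquin and Rotem \cite{CR}. For all even log-concave measures Livshyts \cite{Liv} obtained $\alpha=n^{-4-o(1)}$, which was improved in \cite{EGT,Yang}. The exponent $1/n$ then followed, by an implication from \cite{LMNZ}, from the proof of the $\log$-Brunn-Minkowski conjecture \cite{OAI}. All these arguments take second variations along families of convex bodies, and they need both sets to be convex.

Much less is known for non-convex sets. Roysdon and Xing \cite{RX} studied the $L_p$ form of \eqref{e:GZ} for Borel sets and $(1/s)$-concave densities. Their exponent $p/(n+s)$ tends to $0$ in the log-concave limit $s\to\infty$. They also considered, following Ritor\'e and Yepes Nicol\'as \cite{RY}, product measures and pairs of weakly unconditional sets, and they asked for a functional Gardner-Zvavitch inequality up to an absolute constant. Aishwarya and Rotem \cite{AR} proved \eqref{e:GZ} for star bodies with $\alpha=\frac{q-1}{qn}$ when $V$ is homogeneous of degree $q>1$. Each of these results puts an additional structural assumption on the measure.

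Our main theorem applies to every log-concave measure. We say that $K$ is in \emph{maximal position} for $\mu$ if $\mu(K+z)\le\mu(K)$ for all $z\in\R^n$. If $\mu$ is even and $K$ is symmetric and convex, this holds because $z\mapsto\mu(K+z)$ is even and log-concave. If $\mu$ is finite, every convex body has a translate in maximal position.

\begin{theorem}[$L_p$-BMI for log-concave measures with one arbitrary set]\label{t:main}
There is an absolute constant $C_0\ge1$ with the following property. Let $\mu$ be a log-concave measure on $\R^n$, let $K$ be a convex body in maximal position, and let $A$ be a Borel set with $\mu(A)\ge\mu(K)$. Then, with $N=C_0n$, for every $t\in[0,1]$,
\begin{equation}\label{e:main}
\mu((1-t)K+tA)^{\frac1N}\ge(1-t)\mu(K)^{\frac1N}+t\mu(A)^{\frac1N}.
\end{equation}
If the density of $\mu$ is maximal at the origin, then also, for every $p\ge1$,
\begin{equation}\label{e:mainp}
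\mu((1-t)\cdot_pK+_pt\cdot_pA)^{\frac pN}\ge(1-t)\mu(K)^{\frac pN}+t\mu(A)^{\frac pN}.
\end{equation}
\end{theorem}

The constant appears only in the exponent, so \eqref{e:main} is always at least as strong as log-concavity. A constant in front of the right-hand side, as in \cite[Section 6]{RX}, would cost a factor exponential in $n$ in the measure. Lebesgue measure shows that $N\ge n$ is necessary.

We do not obtain $C_0=1$ in general, but we do in the following case. Call $K$ \emph{solid} if $x\in K$ and $|y_i|\le|x_i|$ for all $i$ imply $y\in K$. Unconditional convex bodies are solid, and solid sets need not be convex.

\begin{theorem}[Sharp $L_p$-BMI for unconditional measures]\label{t:unc}
Let $\mu$ be an unconditional log-concave measure, $K$ a solid Borel set, and $A$ any Borel set with $0<\mu(K)\le\mu(A)$. Then \eqref{e:main} and \eqref{e:mainp} hold with $N=n$.
\end{theorem}

In Section 2 we state a Pr\'ekopa-Leindler type inequality and deduce Theorem~\ref{t:main} from it. Sections 3 and 4 contain its proof. Section 3 proves a dimension-free bound on the covariance between $\nabla V(X)$ and $X$. It relies on two theorems from recent preprints, which we quote there: the centered $\log$-Minkowski inequality of Liu, Sun and Xiong \cite{LSX} and Letwin's variance bound for quadratic forms \cite{Let}. Section 4 turns this bound into a dimension-free stability estimate for the entropic Pr\'ekopa-Leindler inequality, in which one density is arbitrary. Section 5 gives the isoperimetric consequences. In Section 6 we prove Theorem~\ref{t:unc} and examine the hypotheses of Theorem~\ref{t:main}.

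The approach to \eqref{e:GZ} through entropy comes from \cite{AR} and rests on McCann's displacement convexity \cite{Mc}. Stochastic localization is due to Eldan \cite{El}. Driving two such processes by the same noise, in order to extract a deficit from their covariances, is an idea used by Eldan and Mikulincer \cite{ElM} for the Shannon-Stam inequality. Our extra step is a second, independent noise, which acts in the directions where the arbitrary density is much wider than the log-concave one.

\section{$L_p$-Brunn-Minkowski type inequalities for log-concave measures}

For $\lambda,t\in(0,1)$ put
\[
D(\lambda,t)=(1-\lambda)\log\frac{1-\lambda}{1-t}+\lambda\log\frac\lambda t\ \ge0 .
\]
The next theorem is proved in Section 4. For $\lambda=t$ its conclusion is that of the Pr\'ekopa-Leindler inequality for $\mu$.

\begin{theorem}[Dimensional PLI with one arbitrary function]\label{t:PL}
Let $\mu$ be a log-concave measure on $\R^n$, and let $f$ be a log-concave function with bounded support such that
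\[
0<\int f\,d\mu=\max_{z\in\R^n}\int f(x-z)\,d\mu(x).
\]
Let $0<t\le\lambda<1$, and let $g,h\colon\R^n\to\R_+$ be measurable functions with
\begin{equation}\label{e:hyp}
h((1-t)x+ty)\ge f(x)^{1-\lambda}g(y)^\lambda\qquad\text{for all }x,y\in\R^n.
\end{equation}
Then, with $N=C_0n$,
\begin{equation}\label{e:PL}
\int h\,d\mu\ge e^{-ND(\lambda,t)}\Big(\int f\,d\mu\Big)^{1-\lambda}\Big(\int g\,d\mu\Big)^{\lambda}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Maximal position gives $\mu(K)>0$. Let $0<t<1$ and take $f=1_K$, $g=1_A$ and $h=1_{(1-t)K+tA}$. If $\mu(A)=\infty$, use $\lambda=t$. Otherwise put $k=\mu(K)^{1/N}$, $a=\mu(A)^{1/N}$ and
\[
\lambda=\frac{ta}{(1-t)k+ta}.
\]
Since $a\ge k$, we have $\lambda\ge t$. The right-hand side of \eqref{e:PL} equals $((1-t)k+ta)^N$, which proves \eqref{e:main}.

Now let the density be maximal at the origin. Then $\mu(\sigma S)\ge\sigma^n\mu(S)\ge\sigma^N\mu(S)$ for $0<\sigma\le1$ and every measurable $S$. Fix $\vartheta\in(0,1)$, and let $\alpha,\beta$ be the corresponding coefficients in the definition of the $L_p$-combination. H\"older's inequality gives $\sigma=\alpha+\beta\le1$. By \eqref{e:main} with $\beta/\sigma$ in place of $t$,
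\[
\mu((1-t)\cdot_pK+_pt\cdot_pA)^{1/N}\ge\mu(\alpha K+\beta A)^{1/N}\ge\alpha k+\beta a .
\]
The supremum of the right-hand side over $\vartheta$ is $((1-t)k^p+ta^p)^{1/p}$, which proves \eqref{e:mainp}.
\end{proof}

\section{A covariance inequality for log-concave measures}

When a covariance matrix $\Gamma$ is understood, we write $\widetilde M=\Gamma^{1/2}M\Gamma^{-1/2}$.

\begin{theorem}\label{t:cov}
Let $V\colon\R^n\to\R$ be convex and Lipschitz, and let $f$ be log-concave with bounded support and positive integral. Let $X$ have density proportional to $fe^{-V}$, with mean $b$ and covariance $\Gamma$. Then the matrix $Q=\E\big[\nabla V(X)(X-b)^T\big]$ satisfies
\[
0\le\tr Q\le n,\qquad \|\widetilde Q\|^2\le C\tr Q .
\]
\end{theorem}

When $V$ and $-\log f$ are quadratic, $\widetilde Q$ is symmetric with spectrum in $[0,1]$, and the bound is immediate. In general $\widetilde Q$ need not be symmetric. We use the following two results.

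\begin{theorem}[Liu, Sun and Xiong {\cite[Theorem 1.2]{LSX}}]\label{t:LSX}
Let $M_0,M_1$ be convex bodies of dimension at least $2$, each with centroid at the origin. Denote support functions by $h_{M_i}$ and the surface area measure by $S_{M_0}$. Then
\[
\frac1{|M_0|}\int\log\frac{h_{M_1}}{h_{M_0}}\;h_{M_0}\,dS_{M_0}\ge\log\frac{|M_1|}{|M_0|}.
\]
\end{theorem}

\begin{theorem}[Letwin {\cite[Theorem 1.2]{Let}}]
If $\xi$ is a log-concave random vector with mean $0$ and covariance $I$, then $\operatorname{Var}\langle M\xi,\xi\rangle\le8\|M\|^2$ for every symmetric matrix $M$.
\end{theorem}

Put $T_k=\E[\xi_k\,\xi\xi^T]$ and $M=\sum_k\theta_kT_k$. As in \cite{Let},
\[
\|M\|^2=\E\langle\theta,\xi\rangle\langle M\xi,\xi\rangle\le\sqrt8\,|\theta|\,\|M\|.
\]
The third moment tensor is symmetric, so $\|M\|^2=\sum_k|T_k\theta|^2$. Hence
\begin{equation}\label{e:third}
\sum_kT_k^2\le8I .
\end{equation}
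We also use the classical comparison of moments for a log-concave vector $X$ with mean $b$ and covariance $\Gamma$:
\begin{equation}\label{e:mom}
\E\langle v,X-b\rangle_+=\tfrac12\E|\langle v,X-b\rangle|\ge c\langle\Gamma v,v\rangle^{1/2}.
\end{equation}

We first recall stochastic localization. Write $H(\rho)=-\int\rho\log\rho$ for the entropy of a density, and $H(X)$ for that of a random vector. Let $\rho$ be a bounded probability density with bounded support, let $B$ be a standard Brownian motion with filtration $(\mathcal F_s)$, and set
\begin{gather*}
\rho_s(x)\propto e^{\langle\theta_s,x\rangle-\frac12\langle\Lambda_sx,x\rangle}\rho(x),\\
d\theta_s=G_s\,dB_s+G_sG_s^Tb_s\,ds,\qquad d\Lambda_s=G_sG_s^T\,ds,
\end{gather*}
with $\theta_0=0$ and $\Lambda_0=0$. Here $b_s$ and $\Gamma_s$ are the mean and covariance of $\rho_s$, and $G_s$ is a matrix to be chosen. It\^o's formula gives
\begin{equation}\label{e:loc}
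d\rho_s(x)=\rho_s(x)\langle x-b_s,G_s\,dB_s\rangle,\qquad db_s=\Gamma_sG_s\,dB_s,
\end{equation}
and shows that $H(\rho_s)$ has drift $-\frac12\tr(G_s^T\Gamma_sG_s)$.

We run one or two such processes at a time. Let $\tau_j$ be the first time at which the vector of all their parameters $(\theta,\Lambda)$ has norm $j$. Up to time $\tau_j$ all the integrands below are bounded, so the stopped stochastic integrals are martingales.

\begin{lemma}\label{l:exp}
Suppose that, for each process, $G$ is a locally Lipschitz function of the parameters and $\tr(G^T\Gamma G)$ is bounded. Then $\tau_j\to\infty$ almost surely.
\end{lemma}

\begin{proof}
Constants in this proof depend on the data and on a fixed time $s$. Let $\sigma_k$ be the first time at which one of the covariances has an eigenvalue at most $1/k$. The supports are bounded, so all entropies are at most $C'$. By the Gaussian upper bound for entropy, one of them is at most $C'-\frac12\log k$ at time $\sigma_k$. The drifts are bounded, so the expected entropies at time $s\wedge\sigma_k\wedge\tau_j$ are at least $-C'$. Hence $\PP(\sigma_k\le s\wedge\tau_j)\le C''/\log k$, uniformly in $j$.

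Before time $\sigma_k$ the coefficients of the equations are bounded. Thus $\PP(\tau_j\le s\wedge\sigma_k)\to0$ as $j\to\infty$. Letting $k\to\infty$ gives $\PP(\tau_j\le s)\to0$.
\end{proof}

The next two lemmas have a common setting. Let $L\subset\R^d$ be a convex body with outer unit normal $\nu$. Let $\rho=e^{-W}1_L$ be a probability density, where $W\colon\R^d\to\R$ is convex, and let $b,\Gamma$ be its mean and covariance. For a Borel set $\Omega\subset\partial L$ put
\[
d\sigma=e^{-W}d\mathcal H^{d-1}|_\Omega,\qquad v=\int\nu\,d\sigma,\qquad P=\int\nu\,(x-b)^T\,d\sigma .
\]

\begin{lemma}\label{l:first}
We have $0\le\tr P\le d$ and $\langle\Gamma v,v\rangle\le C\tr P$.
\end{lemma}

\begin{proof}
Put $\ell(x)=\langle\nu(x),x-b\rangle>0$, so that $\tr P=\int\ell\,d\sigma$. The divergence theorem and the monotonicity of $\nabla W$ give
\[
\int_{\partial L}\ell\,e^{-W}d\mathcal H^{d-1}=d-\int\langle\nabla W,x-b\rangle\rho\,dx\le d .
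\]

For the second claim we may, by uniform convergence, replace $\rho$ by the density proportional to $(1-W/k)^k1_L$, with $k$ a large integer. This is the marginal of the uniform distribution on the convex body
\[
M=\{(x,y)\in L\times\R^k:\ |y|\le1-W(x)/k\},
\]
whose centroid is $(b,0)$. Assume $v\neq0$, and let $M_+=M\cap\{\langle v,x-b\rangle\ge0\}$. Write its centroid as $(b+u,0)$. Gr\"unbaum's inequality gives $|M_+|\ge|M|/e$, and \eqref{e:mom} gives
\begin{equation}\label{e:uv}
\langle u,v\rangle\ge c\langle\Gamma v,v\rangle^{1/2}.
\end{equation}

Apply Theorem~\ref{t:LSX} to $M_0=M-(b,0)$ and $M_1=M_+-(b+u,0)$. With $r(\zeta)=\langle(u,0),\zeta\rangle/h_{M_0}(\zeta)$ we have $0<h_{M_1}\le(1-r)h_{M_0}$. Also $\int rh_{M_0}\,dS_{M_0}=0$, because a surface area measure has barycenter $0$. Therefore
\[
\frac1{|M|}\int[-r-\log(1-r)]\,h_{M_0}\,dS_{M_0}\le1 .
\]
The bracket is at least $r_+^2/2$. We keep only the part of $\partial M$ lying over $\Omega$. There the normal is $(\nu,0)$, the support function $h_{M_0}$ equals $\ell$, and the surface measure divided by $|M|$ projects to $\sigma$. Thus
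\[
\int\frac{\langle u,\nu\rangle_+^2}{\ell}\,d\sigma\le2 .
\]
By the Cauchy-Schwarz inequality, $\langle u,v\rangle\le(2\tr P)^{1/2}$. Together with \eqref{e:uv}, this proves the claim.
\end{proof}

\begin{lemma}\label{l:second}
We have $\|\widetilde P\|^2\le C\tr P$.
\end{lemma}

\begin{proof}
Localize $\rho$ with $G=\Gamma^{-1/2}$; Lemma~\ref{l:exp} applies. Let $v_s,P_s$ be the quantities attached to $\rho_s$ and $\Omega$. Let $T_k$ be the third moment matrices of $\Gamma_s^{-1/2}(x-b_s)$ under $\rho_s$. Formula \eqref{e:loc} also holds at points of $\partial L$, and it gives
\begin{align*}
dv&=P\Gamma^{-1/2}dB,\qquad dP=-P\,ds+(\text{local martingale}),\\
d\Gamma&=\Gamma^{1/2}\Big(\sum_kT_k\,dB_k-I\,ds\Big)\Gamma^{1/2},\\
d\Gamma^{-1}&=\Gamma^{-1/2}\Big(-\sum_kT_k\,dB_k+\Big(I+\sum_kT_k^2\Big)ds\Big)\Gamma^{-1/2}.
\end{align*}

We first bound $\widetilde P_s$ on average over time. Put $w=\Gamma^{1/2}v$. By \eqref{e:third}, the drift of $|w|^2=\langle\Gamma v,v\rangle$ is
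\[
\|\widetilde P\|^2-|w|^2+2\sum_k\langle T_kw,\widetilde Pe_k\rangle\ge\tfrac12\|\widetilde P\|^2-17|w|^2 .
\]
Lemma~\ref{l:first} gives $|w_s|^2\le C\tr P_s$, and $\tr P_s$ is a non-negative supermartingale. Integrating up to time $1\wedge\tau_j$ and letting $j\to\infty$, we get
\begin{equation}\label{e:int}
\E\int_0^1\|\widetilde P_s\|^2ds\le C\tr P_0 .
\end{equation}

Next we claim that $\E P_s=e^{-s}P_0$. By \eqref{e:mom}, $\ell_s\ge c(\tr\Gamma_s^{-1})^{-1/2}$ on $\partial L$. Since $\int\ell_s\,d\sigma_s\le d$, it follows that
\[
\|P_s\|\le Cd\,\operatorname{diam}(L)\,(\tr\Gamma_s^{-1})^{1/2}.
\]
By \eqref{e:third}, $\E\tr\Gamma_{s\wedge\tau_j}^{-1}\le e^{9s}\tr\Gamma_0^{-1}$. So $(P_{s\wedge\tau_j})_j$ is bounded in $L^2$, and the local martingale $e^sP_s$ has constant expectation. This proves the claim.

Finally, let $F$ be the constant matrix with $\Gamma_0^{1/2}F\Gamma_0^{-1/2}=\widetilde P_0^{\,T}$, and put $\widetilde F_s=\Gamma_s^{1/2}F\Gamma_s^{-1/2}$. The drift of $\|\widetilde F\|^2=\tr(\Gamma F\Gamma^{-1}F^T)$ is
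\[
\sum_k\|\widetilde FT_k\|^2-\sum_k\tr(T_k\widetilde FT_k\widetilde F^T)\le16\|\widetilde F\|^2 .
\]
Hence $\E\|\widetilde F_s\|^2\le e^{16s}\|\widetilde P_0\|^2$. Using the claim and \eqref{e:int},
\[
(1-e^{-1})\|\widetilde P_0\|^2=\int_0^1\E\tr(P_sF)\,ds=\E\int_0^1\tr(\widetilde P_s\widetilde F_s)\,ds\le C(\tr P_0)^{1/2}\|\widetilde P_0\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cov}]
The monotonicity of $\nabla V$ gives $\tr Q\ge0$. Suppose first that $f=e^{-U}1_{\mathcal B}$, where $\mathcal B$ is a ball and $U\colon\R^n\to\R$ is convex. Moving a linear function from $V$ to $U$ changes neither $X$ nor $Q$. We may therefore assume that $V(X)$ is uncorrelated with $X$.

Apply Lemmas~\ref{l:first} and \ref{l:second} in $\R^{n+1}$, for large $y_0$, to
\[
L=\{(x,y):x\in\mathcal B,\ V(x)\le y\le y_0\},\qquad\rho(x,y)\propto e^{-U(x)-y},
\]
with $\Omega$ the graph of $V$. On $\Omega$ we have $\nu\,d\mathcal H^n=(\nabla V,-1)\,dx$. As $y_0\to\infty$, the law $\rho$ converges with its moments to the law of $(X,V(X)+E)$, where $E$ is an independent standard exponential variable. The limiting covariance is block diagonal with upper block $\Gamma$. The limit of $P$ has upper left block $Q$ and trace $\tr Q+1$. Hence
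\begin{equation}\label{e:plus}
\tr Q\le n,\qquad\|\widetilde Q\|^2\le C(\tr Q+1).
\end{equation}

A general $f$ is almost everywhere a decreasing limit of functions $e^{-U}1_{\mathcal B}$, with $\mathcal B$ fixed. Since $\nabla V$ is bounded, \eqref{e:plus} passes to the limit. Applying \eqref{e:plus} to $k$ independent copies of $X$ gives $k\|\widetilde Q\|^2\le C(k\tr Q+1)$. Now let $k\to\infty$.
\end{proof}

\section{Pr\'ekopa-Leindler type inequality with one arbitrary function}

Let $X,Y$ be bounded random vectors with densities of finite entropy, and let $\lambda\in[0,1]$. McCann's theorem \cite{Mc} states that their optimal coupling for the quadratic cost satisfies
\begin{equation}\label{e:Mc}
H((1-\lambda)X+\lambda Y)\ge(1-\lambda)H(X)+\lambda H(Y).
\end{equation}
We need a remainder term in this inequality. Let $V,f,X$ be as in Theorem~\ref{t:cov}, and put
\[
Z=\nabla V(X)-\E\nabla V(X),\qquad m=\E\langle Z,X\rangle=\tr Q\in[0,n].
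\]
For a bounded random vector $Y$ let
\[
\mathcal M(Y)=\sup\E\langle Z,Y\rangle,
\]
where the supremum is over all couplings of $X$ and $Y$. The independent coupling shows that $\mathcal M(Y)\ge0$.

\begin{theorem}[Dimension-free entropic stability]\label{t:stab}
Let $Y$ have a bounded density with bounded support, and let $\lambda\in(0,1)$. Then $Y$ can be coupled with a random vector $X'$, which is a convex combination of two copies of $X$, so that
\[
H((1-\lambda)X'+\lambda Y)\ge(1-\lambda)H(X)+\lambda H(Y)+c\lambda(1-\lambda)\frac{(m-\mathcal M(Y))_+^2}{m}.
\]
The last term is read as $0$ when $m=0$.
\end{theorem}

\begin{proof}
By \eqref{e:Mc} we may assume that $m>\mathcal M(Y)$. In Steps 1 to 4 we assume $\lambda\ge\frac12$ and take $X'=X$.

\smallskip
\emph{Step 1: two localizations.}
Let $\rho_s$ and $\eta_s$ be localizations of the densities of $X$ and $Y$, with means $b_s,a_s$ and covariances $\Gamma_s,\Sigma_s$. Both are driven by one Brownian motion $\mathbf B=(B,B')$ in $\R^{2n}$. Put
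\[
R=(\Gamma^{-1/2}\Sigma\Gamma^{-1/2})^{1/2},\qquad\kappa(r)=\min(r,8)^2,\qquad\beta(r)=2\min(1,(r-7)_+),
\]
and use the $n\times2n$ matrices
\[
G^X=(\Gamma^{-1/2},\,0),\qquad G^Y=\Gamma^{-1/2}\big(R^{-2}\kappa(R),\ R^{-1}\beta(R)\big).
\]
They are locally Lipschitz in the parameters. By \eqref{e:loc},
\[
db=\Gamma^{1/2}dB,\qquad da=\Gamma^{1/2}\big(\kappa(R)\,dB+R\beta(R)\,dB'\big).
\]
The entropies $H(\rho_s)$ and $H(\eta_s)$ have drifts
\begin{equation}\label{e:drifts}
-\tfrac n2\qquad\text{and}\qquad-\tfrac12\tr\big(R^{-2}\kappa(R)^2+\beta(R)^2\big)\ge-34n .
\end{equation}
So Lemma~\ref{l:exp} applies. Let $\tau=\tau_j\wedge s_0$, where $j$ and $s_0$ are chosen in Step 4.

Given $\mathcal F_\tau$, sample $(X,Y)$ from the optimal quadratic coupling of $\rho_\tau$ and $\eta_\tau$. This coupling is unique and depends continuously on the parameters. The stopped densities are martingales, so given $\mathcal F_{s\wedge\tau}$ the vectors $X$ and $Y$ have densities $\rho_{s\wedge\tau}$ and $\eta_{s\wedge\tau}$. In particular they have the prescribed laws. Put
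\[
W=(1-\lambda)X+\lambda Y,\qquad\Delta=H(W)-(1-\lambda)H(X)-\lambda H(Y).
\]

\smallskip
\emph{Step 2: the entropy of $W$.}
Let $q$ be the density of $W$, and let $q_\tau$ be its conditional density given $\mathcal F_\tau$. By \eqref{e:Mc},
\begin{equation}\label{e:cond}
\E H(q_\tau)\ge(1-\lambda)\E H(\rho_\tau)+\lambda\E H(\eta_\tau).
\end{equation}
The conditional mean $\bar w_s=(1-\lambda)b_s+\lambda a_s$ satisfies $d\bar w=\Gamma^{1/2}J\,d\mathbf B$, where
\[
J=\big((1-\lambda)I+\lambda\kappa(R),\ \lambda R\beta(R)\big).
\]
Put $S=(1-\lambda)I+\lambda R$ and $F=\Gamma^{-1/2}S^{-2}J$. For $w\in\R^n$ define
\[
\Phi(w)=\Big\langle w,\int_0^\tau F\,d\mathbf B\Big\rangle-\int_0^\tau\langle\bar w_s,F\,d\mathbf B\rangle-\frac12\int_0^\tau|F^T(w-\bar w_s)|^2ds .
\]
For each fixed $w$ we have $\E e^{\Phi(w)}=1$. Therefore $\E[e^{\Phi(W)}q(W)/q_\tau(W)]\le1$, and Jensen's inequality gives
\begin{equation}\label{e:info}
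H(W)-\E H(q_\tau)=\E\log\frac{q_\tau(W)}{q(W)}\ge\E\Phi(W).
\end{equation}

Since $\E[W\mid\mathcal F_\tau]=\bar w_\tau$, the first term of $\Phi(W)$ has expectation $\E\int_0^\tau\tr(S^{-2}JJ^T)\,ds$. The second term has expectation $0$.

For the third term, condition on $\mathcal F_s$ on the event $s<\tau$, and let $e$ be a unit eigenvector of $R_s$ with eigenvalue $r$. The variables $\langle e,\Gamma_s^{-1/2}X\rangle$ and $\langle e,\Gamma_s^{-1/2}Y\rangle$ have conditional variances $1$ and $r^2$. So the conditional variance of $\langle e,\Gamma_s^{-1/2}W\rangle$ is at most $(1-\lambda+\lambda r)^2$. Both $S$ and $JJ^T$ are functions of $R$, and hence
\[
\E\big[|F^T(W-\bar w_s)|^2\mid\mathcal F_s\big]\le\tr(S^{-2}JJ^T).
\]
Thus $\E\Phi(W)\ge\frac12\E\int_0^\tau\tr(S^{-2}JJ^T)\,ds$. Combining this with \eqref{e:drifts}, \eqref{e:cond} and \eqref{e:info}, we obtain
\[
\Delta\ge\frac12\E\int_0^\tau\tr\varphi(R_s)\,ds,
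\]
where, with $\kappa=\kappa(r)$, $\beta=\beta(r)$ and $\omega=\lambda r/(1-\lambda+\lambda r)$,
\[
\varphi(r)=\frac{(1-\lambda+\lambda\kappa)^2}{(1-\lambda+\lambda r)^2}-(1-\lambda)-\lambda\frac{\kappa^2}{r^2}+(\omega^2-\lambda)\beta^2 .
\]

\smallskip
\emph{Step 3: a scalar inequality.}
If $r\ge7$, then $1-\lambda+\lambda r\ge4$, and so
\[
\omega^2-\lambda\ge1-\lambda-2(1-\omega)\ge\tfrac12(1-\lambda).
\]
Since $\beta=0$ for $r\le7$, the last term of $\varphi$ is never negative. For $r\le8$ we have $\kappa=r^2$, and the first three terms add up to
\[
\frac{1-\lambda+\lambda r^2}{(1-\lambda+\lambda r)^2}\,\lambda(1-\lambda)(r-1)^2\ge\frac{1-\lambda}{162}(\kappa-1)^2 .
\]
For $r\ge8$ the first term is at least $\omega^2\kappa^2/r^2\ge\lambda\kappa^2/r^2$, and $\beta=2$. Thus $\varphi\ge1-\lambda$, while $\kappa-1=63$. In both cases $\varphi\ge(1-\lambda)(\kappa-1)^2/4000$. Consequently
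\begin{equation}\label{e:deficit}
\E\int_0^\tau\|\kappa(R_s)-I\|^2ds\le\frac{8000\,\Delta}{1-\lambda}.
\end{equation}

\smallskip
\emph{Step 4: the correlation with $Z$.}
Put
\[
u_s=\int\nabla V\rho_s-\E\nabla V(X),\qquad Q_s=\int\nabla V(x)(x-b_s)^T\rho_s(x)\,dx,\qquad m_s=\tr Q_s .
\]
Then $u_0=0$, $du=Q\Gamma^{-1/2}dB$, and $m_s$ has drift $-m_s$. In particular
\[
\E\int_0^\tau m_s\,ds=m-\E m_\tau,\qquad\E e^{\tau}m_\tau=m .
\]
Theorem~\ref{t:cov} applies to each $\rho_s$, so $0\le m_s\le n$ and $\|\widetilde Q_s\|^2\le Cm_s$.

Now use a second coupling, in which $X$ and $Y$ are sampled independently from $\rho_\tau$ and $\eta_\tau$. It gives
\begin{align*}
\mathcal M(Y)\ge\E\langle u_\tau,a_\tau\rangle&=\E\int_0^\tau\tr\big(\widetilde Q_s^{\,T}\kappa(R_s)\big)\,ds\\
&=m-\E m_\tau+\E\int_0^\tau\tr\big(\widetilde Q_s^{\,T}(\kappa(R_s)-I)\big)\,ds\\
&\ge m-\E m_\tau-C\Big(\frac{m\Delta}{1-\lambda}\Big)^{1/2},
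\end{align*}
by the Cauchy-Schwarz inequality and \eqref{e:deficit}. Finally, $\E m_\tau\le e^{-s_0}m+n\PP(\tau_j<s_0)$. Choose $s_0$, and then $j$, so that this is at most $(m-\mathcal M(Y))/2$. The theorem follows for $\lambda\ge\frac12$.

\smallskip
\emph{Step 5: the case $\lambda<\frac12$.}
Let $W=(X+Y)/2$ come from the coupling just built for the weight $\frac12$. Couple a further copy $X_1$ of $X$ optimally with $W$, and put
\[
X'=\frac{(1-2\lambda)X_1+\lambda X}{1-\lambda}.
\]
Then $(1-\lambda)X'+\lambda Y=(1-2\lambda)X_1+2\lambda W$. By \eqref{e:Mc}, its entropy is at least $(1-2\lambda)H(X)+2\lambda H(W)$. The bound already proved for $H(W)$ completes the proof.
\end{proof}

\begin{proposition}\label{p:lip}
Let $V,f,X,m$ be as above, and let $0<t\le\lambda<1$. Let $g$ be bounded, with bounded support and positive integral, and let $Y$ have density proportional to $ge^{-V}$. If \eqref{e:hyp} holds, then
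\begin{align*}
\log\int he^{-V}\ge{}&(1-\lambda)\log\int fe^{-V}+\lambda\log\int ge^{-V}\\
&-(n+Cm)D(\lambda,t)+(\lambda-t)\langle\E\nabla V(X),\E Y-\E X\rangle .
\end{align*}
\end{proposition}

\begin{proof}
Write $D=D(\lambda,t)$ and $a=\lambda-t$, and put
\[
r=\frac{\lambda(1-t)}{t(1-\lambda)}\ge1,\qquad\delta=(m-\mathcal M(Y/r))_+\in[0,m].
\]
Apply Theorem~\ref{t:stab} to $Y/r$ and set
\[
W=(1-t)X'+tY=\frac{1-t}{1-\lambda}\Big((1-\lambda)X'+\lambda\frac Yr\Big).
\]
By the scaling of entropy,
\[
H(W)\ge(1-\lambda)H(X)+\lambda H(Y)-nD+c\lambda(1-\lambda)\delta^2/m .
\]
Hypothesis \eqref{e:hyp} and the convexity of $-\log f$ and $V$ give
\begin{align*}
\E\log h(W)&\ge(1-\lambda)\E\log f(X)+\lambda\E\log g(Y),\\
\E V(W)&\le(1-\lambda)\E V(X)+\lambda\E V(Y)-a\,(\E V(Y)-\E V(X)).
\end{align*}
Jensen's inequality gives $\log\int he^{-V}\ge H(W)+\E\log h(W)-\E V(W)$. The corresponding relations for $(f,X)$ and $(g,Y)$ are equalities. Hence
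\begin{equation}\label{e:gibbs}
\log\frac{\int he^{-V}}{(\int fe^{-V})^{1-\lambda}(\int ge^{-V})^\lambda}\ge-nD+c\lambda(1-\lambda)\frac{\delta^2}m+a\,(\E V(Y)-\E V(X)).
\end{equation}

In every coupling, $V(Y)-V(X)\ge\langle\nabla V(X),Y-X\rangle$. Also $\mathcal M(Y)=r\mathcal M(Y/r)\ge m-\delta$, because $r\ge1$ and $\mathcal M\ge0$. Therefore
\[
\E V(Y)-\E V(X)\ge\langle\E\nabla V(X),\E Y-\E X\rangle-\delta .
\]
It remains to estimate
\[
a\delta-c\lambda(1-\lambda)\frac{\delta^2}m\le Cm\min\Big(a,\frac{a^2}{\lambda(1-\lambda)}\Big).
\]
Taylor's formula gives
\[
D=\int_t^\lambda\frac{\lambda-x}{x(1-x)}\,dx\ge\frac{a^2}{2\lambda(1-t)}.
\]
If $a\ge(1-t)/2$, this yields $a\le4D$. Otherwise $1-\lambda\ge(1-t)/2$, and it yields $a^2/(\lambda(1-\lambda))\le4D$. So the minimum is at most $4D$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:PL}]
By monotone convergence we may assume that $g$ is bounded, with bounded support and positive integral. After truncating $h$, we may assume that it too is bounded with bounded support. We take $V$ lower semicontinuous. For large $j$ the functions
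\[
V_j(x)=\inf_y\big(V(y)+j|x-y|\big)
\]
are finite, convex and Lipschitz, and they increase to $V$.

The functions $I_j(z)=\int f(x)e^{-V_j(x+z)}dx$ are positive and differentiable, and they are log-concave by Pr\'ekopa's theorem. They decrease to the continuous function $I(z)=\int f(x-z)\,d\mu(x)$, and so they converge locally uniformly. Let $z_j$ maximize the strictly concave function $\log I_j(z)-|z|^2$. Since $I$ is maximal at $0$, for each $\e>0$ and all large $j$ we have $I_j(z)e^{-\e^2}<I_j(0)$ on the sphere $|z|=\e$. Hence $z_j\to0$.

Let $X_j$ have density proportional to $f(x-z_j)e^{-V_j(x)}$. The choice of $z_j$ gives $\E\nabla V_j(X_j)=-2z_j\to0$. Apply Proposition~\ref{p:lip} to $V_j$ and the functions $f(\cdot-z_j)$, $g$ and $h(\cdot-(1-t)z_j)$, and use $m\le n$. All supports stay in a fixed ball, so the last term in the proposition tends to $0$. The three integrals converge, by dominated convergence and the continuity of translations in $L^1$. This proves \eqref{e:PL} with $C_0=1+C$.
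\end{proof}

\begin{remark}
If $V$ is Lipschitz, no approximation is needed, and Theorem~\ref{t:main} holds with
\[
N=n+\frac C{\mu(K)}\int_K\langle x,\nabla V\rangle\,d\mu .
\]
The exponent is therefore asymptotically sharp whenever this average is $o(n)$.
\end{remark}

\section{$L_p$-Minkowski first type and isoperimetric inequalities}

Differentiating \eqref{e:mainp} at $t=1$, the endpoint where the arbitrary set sits, gives the following.

\begin{corollary}[$L_p$-MFI for log-concave measures]
Let $\mu$ be an even log-concave measure, $K$ a symmetric convex body, and $A$ a Borel set with $\mu(K)\le\mu(A)<\infty$. Then, for $p\ge1$ and $N=C_0n$,
\[
\liminf_{\e\to0^+}\frac{\mu((1-\e)\cdot_pA+_p\e\cdot_pK)-\mu(A)}\e\ge\frac Np\Big(\mu(K)^{\frac pN}\mu(A)^{1-\frac pN}-\mu(A)\Big).
\]
\end{corollary}

Suppose that $V$ is $C^1$ and that $A$ is a bounded domain with $C^2$ boundary. For $p=1$ the left-hand side equals $\int_{\partial A}(h_K(\nu)-\langle x,\nu\rangle)e^{-V}d\mathcal H^{n-1}$. The divergence theorem then gives the isoperimetric inequality
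\[
\frac1{\mu(A)}\Big(\int_{\partial A}h_K(\nu)e^{-V}d\mathcal H^{n-1}+\int_A\langle x,\nabla V\rangle\,d\mu\Big)\ge n+N\bigg[\Big(\frac{\mu(K)}{\mu(A)}\Big)^{\frac1N}-1\bigg].
\]
By Theorem~\ref{t:unc}, one may take $N=n$ when $\mu$ and $K$ are unconditional. The right-hand side is then $n(\mu(K)/\mu(A))^{1/n}$, as in Wulff's inequality.

\section{The sharp exponent and the role of the hypotheses}

\begin{proof}[Proof of Theorem~\ref{t:unc}]
An unconditional log-concave density is maximal at the origin. By the argument of Section 2, it is therefore enough to prove that
\begin{equation}\label{e:unc}
\mu((1-t)K+tA)\ge e^{-nD(\lambda,t)}\mu(K)^{1-\lambda}\mu(A)^\lambda,\qquad0<t\le\lambda<1 .
\end{equation}
Intersecting the sets with large cubes and replacing $V$ by $V_j$, we may assume that $K,A$ are bounded and that $V$ is Lipschitz and unconditional. Let $X,Y$ be distributed according to the normalized restrictions of $\mu$ to $K,A$. Let $\nabla\psi$ be the Brenier map from $X$ to $Y$, and let $r_1,\dots,r_n$ be the eigenvalues of its Aleksandrov derivative $D^2\psi$. Put $W=(1-t)X+t\nabla\psi(X)$. By \cite{Mc},
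\[
H(Y)=H(X)+\E\sum_k\log r_k,\qquad H(W)=H(X)+\E\sum_k\log(1-t+tr_k).
\]

A line parallel to $e_i$ meets $K$ in a symmetric interval. Let $V_i^*(x)$ be the value of $V$ at the endpoints of the interval through $x$, and put
\[
q_i(x)=1-e^{V(x)-V_i^*(x)}\in[0,1].
\]
On this interval $q_ie^{-V}$ vanishes at the endpoints and has derivative $-e^{-V}\partial_iV$. Since $\partial_i\psi$ is non-decreasing along the line, integration by parts gives
\[
\E\,\partial_iV(X)\big(\partial_i\psi(X)-X_i\big)\ge\E\,q_i(X)\big(\partial_{ii}\psi(X)-1\big).
\]
We sum over $i$ and evaluate the resulting trace in an eigenbasis of $D^2\psi$. By the convexity of $V$,
\[
\E V(Y)-\E V(X)\ge\E\sum_k\hat q_k(r_k-1)\qquad\text{for some }\hat q_k=\hat q_k(X)\in[0,1].
\]

For all $r>0$ and $q\in[0,1]$ we have
\[
\log(1-t+tr)-\lambda\log r+(\lambda-t)q(r-1)\ge-D(\lambda,t).
\]
Indeed, the left-hand side is affine in $q$. For $q=0$ the inequality is the concavity of the logarithm. For $q=1$ the left-hand side is at least $(\lambda-t)(r-1-\log r)\ge0$. Consequently
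\[
H(W)-(1-\lambda)H(X)-\lambda H(Y)+(\lambda-t)(\E V(Y)-\E V(X))\ge-nD(\lambda,t).
\]
As in the derivation of \eqref{e:gibbs}, this implies \eqref{e:unc}.
\end{proof}

The assumption $\mu(A)\ge\mu(K)$ cannot be dropped. For the Gaussian measure and $A=\{y\}$, the left-hand side of \eqref{e:main} tends to $0$ as $|y|\to\infty$, while the right-hand side is a positive constant. The convexity of the smaller set is also needed, even when both sets are symmetric.

\begin{proposition}
For all large $n$ there are an even log-concave measure $\mu$ on $\R^n$, a compact symmetric star-shaped set $K$, and a symmetric convex body $A$ with $\mu(A)\ge\mu(K)$, such that
\[
\mu\Big(\frac{K+A}2\Big)^\alpha\ge\frac{\mu(K)^\alpha+\mu(A)^\alpha}2
\]
fails for every $\alpha>C/n^2$.
\end{proposition}

\begin{proof}
Put $l=(n-1)/2$, $d\mu=2^{-n}e^{-|x_1|}dx$ and $A=[-1,1]^n$, and let
\[
K=\{(x_1,x'):\ |x_1|\le l,\ |x'|_\infty\le|x_1|/l\}.
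\]
Then $\mu(A)=1-e^{-1}$, and
\[
\tfrac14e^{-l}\le\mu(K)=\int_0^l(x/l)^{2l}e^{-x}dx\le e^{-l}.
\]
A point $(y,y')$ of $(K+A)/2$ with $y\ge0$ satisfies $y\le(l+1)/2$ and
\[
|y'|_\infty\le\frac12\Big(1+\frac{2y+1}l\Big)\le\exp\frac{2y+1-l}{2l}.
\]
Hence
\[
\mu\Big(\frac{K+A}2\Big)\le\int_0^{(l+1)/2}e^{y+1-l}dy\le C\sqrt{\mu(K)\mu(A)} .
\]
Since $\log(\mu(A)/\mu(K))\ge l-1$, the inequality with exponent $\alpha>0$ implies $\log\cosh(\alpha(l-1)/2)\le C\alpha$. We have $\log\cosh x\ge c\min(x,x^2)$ for $x\ge0$. For large $n$ this forces $\alpha\le C/n^2$.
\end{proof}

We do not know the optimal value of $C_0$, and the method of Sections 3 and 4 loses constant factors in several places. Theorem~\ref{t:unc} and the symmetric convex case suggest the following.

\begin{conjecture}
Theorem~\ref{t:main} holds with $C_0=1$.
\end{conjecture}

\end{document}
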